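# Relaxation spectrum of hot gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complete leading-order linearized Boltzmann equation of hot SU($N$) gauge theory with massless quarks is proved to have a spectral gap. The threshold of its continuum, and the law by which discrete relaxation rates accumulate there, are found explicitly.

## 1. Introduction

Zero-frequency transport in a weakly coupled plasma is now well understood. Yaffe's 2001 review [1] reported the flavor diffusion constant at leading logarithmic order [2],

$$D=\frac{\mathcal A}{g^4T\,[\ln g^{-1}+O(1)]},\qquad \mathcal A\simeq\frac{2^43^6\zeta(3)^2\pi^{-3}}{24+4N_{\rm f}+\pi^2}.\tag{1}$$

Since then the full leading order [3], nearly all of the next order [4], second-order coefficients [5] and leading-log spectral densities [6] have been computed.

Less is known about the operator behind these numbers. A transport coefficient is one inverse moment of the linearized collision operator $\mathcal C$. The frequency dependence of the response, its late-time decay and the convergence of the gradient expansion depend on the whole spectrum of $\mathcal C$.

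In scalar theory that spectrum reaches down to zero [7]. Relaxation-time models suggested the same for QCD [8], and Gavassino, who proved it for cross sections that vanish at high energy, argued that QCD is probably gapless [9]. On the other hand, discrete rates were found numerically in a small-angle approximation to QCD [10], and a Fokker–Planck model has a gapped hydrogenic spectrum [11].

The closest work is that of Schlichting and Soudi [12]. For pure glue they found numerically a gap, a continuum threshold and isolated modes crowding toward it. They attributed the gap to the finite rate at which a fast gluon exchanges energy $T$ with the medium, and left the theory with quarks open.

This paper proves that picture, includes quarks, and obtains a gap uniform in angular momentum. It gives a formula for the threshold. It also shows that the $n$-th discrete rate lies below the threshold by an amount proportional to $(\ln n/n)^{2/3}$, whereas the hydrogenic law would be $n^{-2}$. The advance over (1) and its successors concerns the full frequency dependence. No further order in $g$ is added to $D$ itself.

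Three rates for a parton of momentum $p\gg T$ organize the argument. Up to logarithms they are:

- **$g^4T$.** The parton loses energy of order $T$. Its Boltzmann factor then changes by $O(1)$, so this rate fixes the threshold.
- **$g^4T\sqrt{T/p}$.** The parton splits into comparable parts. This is the rate used in relaxation-time models. It enters here only as a weak attractive potential, which binds the discrete modes.
- **$g^4T^2/p$.** The parton changes species by quark exchange, or loses most of its energy in one scattering. These effects will be error terms.

## 2. Quasiparticle scattering

Set $T=1$, $\alpha=g^2/4\pi$, and fix $g>0$. Species $a$ has $\nu_a$ spin and color states, Casimir $C_a$ and equilibrium distribution $n_a$. The asymptotic masses are $m_{\rm g}^2=m_{\rm D}^2/2$ and $m_{\rm q}^2=g^2C_F/4$. We assume $N\ge2$ and $m_{\rm g}<2m_{\rm q}$, which for SU(3) means $N_{\rm f}\le9$. Constants implied by $\lesssim$, $\asymp$ and $O$ may depend on $g$, $N$, $N_{\rm f}$, and on the angular momentum when it is fixed.

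A homogeneous perturbation $n_a(1\pm n_a)\chi^a(\mathbf p)$ obeys $\partial_t\chi=-\mathcal C\chi$. Its norm is given by the entropy deficit,

$$\|\chi\|^2=\sum_a\nu_a\int\frac{d^3p}{(2\pi)^3}\,n_a(1\pm n_a)|\chi^a|^2 .$$

The operator $\mathcal C$ is defined by the non-negative form $Q[\chi]=(\chi,\mathcal C\chi)=Q_{22}+Q_{12}$ of Ref. [3]. The form is taken on all $\chi$ for which it is finite, and is closed by Fatou's lemma.

### Two-body scattering

With Lorentz-invariant momentum integrals,

$$Q_{22}=\frac18\sum_{abcd}\int_{\mathbf{pkp'k'}}(2\pi)^4\delta^4(P{+}K{-}P'{-}K')\,|\mathcal M^{ab}_{cd}|^2\,n_an_b(1\pm n_c)(1\pm n_d)\,|X+X'|^2,$$

where $X=\chi^a(\mathbf p)-\chi^c(\mathbf p')$ and $X'=\chi^b(\mathbf k)-\chi^d(\mathbf k')$. Define

$$\omega=p-p',\quad q=|\mathbf p-\mathbf p'|,\quad x=\omega/q,\quad S=p+p',\quad S'=k+k' .$$

The factor $1/8$ is removed by choosing $|t|\le|u|$, $S\ge S'$ and $\omega>0$. The phase space is then $8(4\pi)^{-6}dq\,d\omega\,dp\,dk\,d\phi$ on $\omega<q<S'$, averaged over rotations [3]. Here $\phi$ is the azimuth between $\mathbf p$ and $\mathbf k$ about $\mathbf q$, and

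$$\frac{s-u}{|t|}=\frac{SS'-\cos\phi\,\sqrt{(S^2-q^2)(S'^2-q^2)}}{q^2}.$$

Hence $s/|t|\le3SS'/2q^2$. The right side is also at least $S/2S'$, so $|t|\le|u|$ is automatic when $S\ge6S'$.

Hard thermal loops are inserted in the $t$-channel line. For gluon exchange this replaces $(s-u)/|t|$ by

$$\mathcal G=\frac{SS'}{q^2+\Pi_L}-\frac{(1-x^2)\cos\phi\,\sqrt{(S^2-q^2)(S'^2-q^2)}}{q^2-\omega^2+\Pi_T},$$

$$\Pi_L=m_{\rm D}^2\Big[1-\frac x2(L-i\pi)\Big],\qquad \Pi_T=m_{\rm D}^2\Big[\frac{x^2}2+\frac{x(1-x^2)}4(L-i\pi)\Big],$$

with $L=\ln\frac{1+x}{1-x}$. To have a non-negative rate everywhere, we multiply the $1/t$ interference terms by $q^2/(q^2+m_{\rm D}^2)$ and replace any negative total by zero. These choices lie beyond leading order.

Let $e(x)=1+L^2$. The properties needed below are positivity of the gg and qg elastic rates, and[^1]

$$|\mathcal M^{ab}_{cd}|^2=\delta_{ac}\delta_{bd}\,g^4\nu_a\nu_b\frac{C_aC_b}{d_A}|\mathcal G|^2+O\Big(e(x)\frac{(1+S)(1+S')}{1+q^2}\Big),\qquad |\mathcal G|^2\lesssim\frac{e(x)S^2S'^2}{q^4+x^2}.\tag{2}$$

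[^1]: If $y\ge0$ and ${\rm Re}\,\zeta\ge-B|{\rm Im}\,\zeta|$, then $|y+\zeta|^2\ge\max(y^2,|\zeta|^2)/(1+B^2)$. This gives $|q^2+\Pi_L|^2\gtrsim(1+q^4)/e(x)$. The transverse bound follows from ${\rm Re}\,\Pi_T\ge0$. The squared quark-exchange amplitude is $\lesssim SS'\sum_\pm|q+m_{\rm q}^2\zeta(\pm x)/2q|^{-2}$, with $\zeta(x)=(1-x)^{-1}+(L-i\pi)/2$, and the same inequality puts it in the remainder of (2). The other terms are bounded or are screened multiples of $s/|t|$.

Gluon exchange is therefore dominated by the measure

$$d\mu=\frac{e(x)\,S'^2\,n_B(k)[1+n_B(k')]}{q^4+x^2}\,dq\,d\omega\,dk .$$

At fixed energies $q$ ranges over an interval of length $2j$, where $j=\min(k,p')$. The integral of $e(x)$ over it is $\lesssim j[1+\ln^2(1+\omega/j)]$, which makes the Bose poles integrable. At large $\omega$ the marginal of $d\mu$ is $\lesssim\omega^{-2}\ln^2\omega\,d\omega$. At small $q$ one has $\int dx/(q^4+x^2)\asymp q^{-2}$. It follows that $d\tilde\mu=\min(1,q)\,d\mu$ is a finite measure, and that for large $p$

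$$\tilde\mu\{S'>p\}+\tilde\mu\{\min(q,k)<1/p\}=O\Big(\frac{\ln^2p}p\Big),\qquad\int_{S'<p}q\,d\tilde\mu=O(\ln^3p).\tag{3}$$

The same counting shows that the remainder in (2) gives a parton of energy $p$ a total rate

$$\lesssim\frac1p\Big(1+\int_1^p\frac{\ln^2\omega}{\omega}\,d\omega\Big)=O(\ln^3p/p).\tag{4}$$

In contrast, the total gluon-exchange rate diverges like $\int dq/q$ at every $p$. This is the familiar magnetic divergence of the damping rate [1].

### Near-collinear splitting

In $a\to bc$, let $c$ carry the momentum fraction $z$, and set $E=z(1-z)p$. Then

$$Q_{12}=\sum_{a\to bc}\nu_a\int\frac{d^3p}{(2\pi)^3}\int dz\,\frac{\alpha\,\mathcal P(z)}{2\pi}\,\Phi(E,z)\,n_a(1\pm n_b)(1\pm n_c)\,\big|\chi^a(\mathbf p)-\chi^b((1{-}z)\mathbf p)-\chi^c(z\mathbf p)\big|^2 .$$

For ${\rm g}\to{\rm q\bar q}$, $\mathcal P=\frac12[z^2+(1-z)^2]$ per flavor. For gluon emission, $\mathcal P=2C_ah_a(z)/z$, where

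$$h_{\rm q}=\tfrac12[1+(1-z)^2]\quad(z<1),\qquad h_{\rm g}=\frac{(1-z+z^2)^2}{1-z}\quad(z<\tfrac12),$$

and $h_a=0$ for larger $z$.

The function $\Phi$ is determined by the Landau–Pomeranchuk–Migdal (LPM) equation, Eqs. (4.1)–(4.7) of Ref. [13]. Its ingredients are

$$M^2=zm_b^2+(1-z)m_c^2-z(1-z)m_a^2,$$

$$V(r)=\tfrac12(C_b{+}C_c{-}C_a)\,v(r)+\tfrac12(C_a{+}C_b{-}C_c)\,v(zr)+\tfrac12(C_a{+}C_c{-}C_b)\,v((1{-}z)r),$$

$$v(r)=\alpha\int_0^\infty\frac{ds}s\,(1-e^{-sm_{\rm D}^2})(1-e^{-r^2/4s}).$$

Pass to impact parameter as in Ref. [14], and factor out the solution without scattering. Up to complex conjugation, the LPM equation and its rate become

$$(\rho y')'=i\rho Uy,\qquad y(0)=1,\qquad\Phi=\frac{2M^2}E\int_0^\infty\rho\,U|y|^2\,dr.\tag{5}$$

Here $\rho=rK_1(r)^2$, $U=2EV(r/M)/M^2$, and $\int\rho(|y'|^2+U|y|^2)$ is finite.

For gluon emission, $\Phi_0(E)\equiv\Phi(E,0)$ does not depend on the emitter. We use the known deep-LPM limit, Eqs. (3.1) and (4.16) of Ref. [13]. At fixed $z$, as $E\to\infty$,

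$$\Phi(E,z)\sim\Big\{\frac{\alpha m_{\rm D}^2\ln E}{2E}\,\big[C_A(1-z)+C_az^2\big]\Big\}^{1/2}.\tag{6}$$

Two uniform estimates are also needed:

$$\Phi(E,z)\asymp\Phi_0(E)\asymp\sqrt{\frac{\ln(2+E)}{1+E}},\qquad\Phi((1-z)\omega,z)=\Phi_0(\omega)[1+O(z)].\tag{7}$$

The first holds for every process. The second holds for gluon emission with $z\le\frac12$.

To prove them, note that $(\rho(|y|^2)')'=2\rho|y'|^2\ge0$. Since $\rho(|y|^2)'$ is integrable at infinity, it is non-positive, so $|y|$ decreases from 1.

Put $Z=i\int\rho Uy$. Equation (5) gives $Z=\int\rho(y'\varphi'+iUy\varphi)$ for every finite-energy $\varphi$ with $\varphi(0)=1$. Choose $\varphi=\bar y$, and then choose $\varphi$ to be the solution for a second potential. This yields

$$Z=\int\rho\,(|y'|^2+iU|y|^2),\qquad Z_1-Z_0=i\int\rho\,(U_1-U_0)\,y_0y_1.\tag{8}$$

The function $v$ is increasing and concave in $r^2$, so $z^2v(r)\le v(zr)\le v(r)$. Hence $V\asymp v$ for all processes; also $M\asymp1$. Whenever $U_1\asymp U_0$, the Cauchy–Schwarz inequality in (8) gives

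$$|Z_1-Z_0|\lesssim({\rm Im}Z_0\,{\rm Im}Z_1)^{1/2},$$

and so ${\rm Im}Z_1\asymp{\rm Im}Z_0$. As $E\to0$ one has $\int\rho|y'|^2\le\int\rho U\to0$. Thus $y\to1$, and $\Phi_0$ has a finite positive limit. Together with (6), this proves the first estimate.

For the second, use $v(r)\asymp r^2\ln(2/r)$ for $r\le1$ and $v(r)\lesssim r$ everywhere. These imply $v(zr)\lesssim z(1+r)v(r)$. The two potentials being compared therefore satisfy $|U_1-U_0|\lesssim z(1+r)U_0$. Because $|y|$ decreases, Chebyshev's integral inequality gives

$$\int r\rho U|y|^2\le\frac{\int r\rho U}{\int\rho U}\,{\rm Im}Z\lesssim{\rm Im}Z .$$

Then (8) gives $|Z_1-Z_0|\lesssim z\,{\rm Im}Z_0$, as required.

## 3. Relaxation spectrum

As $p\to\infty$, a parton of species $a$ loses energy $\omega>0$ at the rate $C_a\Gamma(\omega)\,d\omega$, where

$$\Gamma(\omega)=\Gamma_{\rm el}(\omega)+\frac\alpha\pi\,[1+n_B(\omega)]\,\frac{\Phi_0(\omega)}\omega,$$

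$$\Gamma_{\rm el}=\frac{g^4}{32\pi^3}\sum_b\frac{\nu_bC_b}{d_A}\int_0^\infty\!dk\;n_b(k)[1\pm n_b(k')]\int_\omega^{S'}\!dq\left[\frac{S'^2}{|q^2+\Pi_L|^2}+\frac{(1-x^2)^2(S'^2-q^2)}{2|q^2-\omega^2+\Pi_T|^2}\right].$$

Let $*$ label the species of smallest Casimir: quarks if $N_{\rm f}\ge1$, gluons otherwise. Define

$$\boxed{\;\lambda_*=C_*\Lambda,\qquad\Lambda=\int_0^\infty d\omega\,\Gamma(\omega)\,(1-e^{-\omega/2})^2\;}\tag{9}$$

and

$$\kappa=C_*\int_0^\infty d\omega\,\Gamma(\omega)\,\omega^2e^{-\omega/2},\qquad w^2=\frac{\alpha^3C_AC_*^2I_*^2m_{\rm D}^2}{2\pi^2},$$

$$I_a=\int_0^\infty\frac{dz}{z^{3/2}}\left[1-h_a(z)\sqrt{1+\frac{C_a}{C_A}\frac{z^2}{1-z}}\,\right].$$

Both $\Lambda$ and $\kappa$ are finite by (3) and (7). It is shown below that $I_a>0$.

A *channel* consists of perturbations proportional to one $Y_{\ell m}(\hat{\mathbf p})$, with definite charge-conjugation parity and a fixed singlet or traceless flavor vector. It has one radial function for species $*$. With quarks present, the even singlet has a second one for gluons.

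The main result has three parts.

**I. Gap.** The zero modes of $\mathcal C$ are exactly the $4+N_{\rm f}$ modes of energy, momentum and net flavor. The rest of the spectrum lies above some $\Delta>0$, the same for all channels.

**II. Continuum.** The essential spectrum of $\mathcal C$ is $[\lambda_*,\infty)$, both on the whole space and in every channel.

**III. Discrete rates.** Every channel has infinitely many eigenvalues $\lambda_0\le\lambda_1\le\cdots$ below $\lambda_*$, and as $n\to\infty$

$$\boxed{\;\lambda_*-\lambda_n\sim\left(\frac{w^2\ln n}{3\sqrt\kappa\;n}\right)^{2/3}.\;}\tag{10}$$

In particular, flavor current and shear stress have the same threshold and the same accumulation law.

The proofs occupy the next two sections. They do not conflict with the slowly decaying power-law tails considered in Ref. [9], because those tails have infinite norm.

For small $g$, the usual matching of soft and hard transfers simplifies (9). This step is not used in the proofs. Transfers with $q_\perp<q_c$, where $m_{\rm D}\ll q_c\ll1$, contribute $\hat q_L/8$ to $C_a\Lambda$. The longitudinal diffusion coefficient is [15]

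$$\hat q_L=\alpha C_am_{\rm D}^2\ln(\sqrt2\,q_c/m_{\rm D}).$$

In the overlap region the integrand of (9) is proportional to $x^2dx\,dq/q$. Since $\int_0^13x^2\ln(x/\sqrt{1-x^2})\,dx=1-\ln2$, the cut $q_\perp>q_c$ is equivalent to $\omega>{\rm e}\,q_c/2$. Without screening, the $q$ integral in $\Gamma_{\rm el}$ equals $2kk'/\omega^3$; closed forms for the hard energy-loss rate are also given in Ref. [16]. Thus, to all orders in the logarithm at order $g^4$,

$$\Lambda\simeq\frac{g^4}{8\pi^3}\int_{{\rm e}\,m_{\rm D}/\sqrt8}^\infty\frac{d\omega}{\omega^3}\tanh\frac\omega4\,\big[NG_+(\omega)+N_{\rm f}G_-(\omega)\big]+\frac\alpha\pi\int_0^\infty\frac{d\omega}\omega\tanh\frac\omega4\;\Phi_0(\omega),$$

$$G_\pm(\omega)=\sum_{j\ge1}(\pm1)^{j+1}\Big(\frac2{j^3}+\frac\omega{j^2}\Big)(1-e^{-j\omega}).$$

The leading logarithm is $\lambda_*\simeq g^2C_*m_{\rm D}^2\ln g^{-1}/(32\pi T)$. Splitting contributes only to the constant under the logarithm.

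## 4. Bounds on the collision operator

Write $f_a=p\,e^{-p/2}\chi^a$, and let $\langle\cdots\rangle$ stand for $\sum_a\nu_a(2\pi)^{-3}\int dp\,d^2\hat p\,(\cdots)$. Then $\|\chi\|^2=\langle(1\pm n_a)^2|f_a|^2\rangle$. For a parton which keeps its species,

$$p^2e^{-p}|X|^2=|f_a(\mathbf p)-\theta f_a(\mathbf p')|^2,\qquad\theta=e^{-\omega/2}\,p/p'.$$

At large momentum the collision form approaches $C_a$ times

$$Q_\infty[f]=\int dp\,d\omega\,\Gamma(\omega)\,|f(p)-e^{-\omega/2}f(p-\omega)|^2 .$$

This form is translation invariant. The Fourier multiplier of $C_*Q_\infty$ is $\lambda_*+\mathcal T(\xi)$, where

$$\mathcal T(\xi)=2C_*\int d\omega\,\Gamma(\omega)\,e^{-\omega/2}(1-\cos\xi\omega)\le\kappa\xi^2.\tag{11}$$

### The attractive potential

At finite $p$, the radiative part of $C_a\Lambda$ is reduced by

$$W_a(p)=\frac{\alpha C_a}\pi\int_0^\infty\frac{dz}z\tanh\frac{zp}4\,\big[\Phi_0(zp)-h_a(z)\,\Phi(z(1-z)p,z)\big].$$

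Divide by $\Phi_0(p)$. By (7), the integrand is then $\lesssim z^{-1/2}$ for $z<\frac12$, $\lesssim(1-z)^{-1/2}$ for $\frac12<z<1$, and $\lesssim z^{-5/4}$ for $z>1$. Dominated convergence and (6) give

$$W_a(p)\sim\frac{\alpha C_a}\pi I_a\Phi_0(p),\qquad W_*(p)\sim w\sqrt{\frac{\ln p}p}.\tag{12}$$

The sign is decisive. For quarks, $\sqrt{1+y}\le1+\sqrt y$ and $C_F/C_A<\frac12$ give

$$I_{\rm q}\ge\frac{11}3-\frac{11\pi}{16\sqrt2}>0 .$$

For gluons the subtracted term is at most $(1+2z^2)^{5/2}\le1+8z^2$ on $z<\frac12$, so $I_{\rm g}\ge2\sqrt2/3>0$.

### Upper bound

High-momentum wave packets were used as test functions in Refs. [9, 12]. Here their cost is needed to an accuracy better than $W_*$.

Fix a channel and $A>1$. Let the radial functions $f_a(p)$ be smooth and supported in $(P,AP)$, and put $\|f\|_1^2=\langle|f|^2+|\partial_pf|^2\rangle$. Then

$$Q[\chi]\le\sum_a\frac{\nu_a}{(2\pi)^3}\Big\{C_aQ_\infty[f_a]-\int dp\,W_a|f_a|^2\Big\}+\epsilon_P\|f\|_1^2.\tag{13}$$

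The error is $\epsilon_P=O(\ln^3P/P)$ if only species $*$ is perturbed, and $\epsilon_P=O(\Phi_0(P))$ in general.

The proof repeatedly uses

$$\int dp\,|f(p)-e^{-\omega/2}f(p-\omega)|^2\lesssim\min(1,\omega^2)\,\|f\|_1^2.\tag{14}$$

*The remainder in (2).* Bound $|X+X'|^2$ by four times the sum of four squares. By (4), the contribution is $O(\ln^3P/P)\|f\|_1^2$.

*Gluon exchange with $S'\le P/4$.* Here $X'=0$, and $X\ne0$ requires $p>P$. Both $S$ and $\sqrt{S^2-q^2}$ equal $2p+O(q)$. Where $f(p')\ne0$,

$$\theta\,Y_{\ell m}(\hat{\mathbf p}')=e^{-\omega/2}Y_{\ell m}(\hat{\mathbf p})+O(q/P).$$

Making these replacements gives at most the elastic part of $C_aQ_\infty$. By (14) and (3), the error is

$$\lesssim P^{-1}\|f\|_1^2\int_{S'<P}q\,d\tilde\mu=O(\ln^3P/P)\,\|f\|_1^2 .$$

*Gluon exchange with $S'>P/4$.* Use $|X+X'|^2\le2|X|^2+2|X'|^2$. Exchanging the two pairs and reversing the collision bounds both terms by the integral of $|X|^2$ over $S'>P/4$, with the restriction $S\ge S'$ dropped. By (14) and (3) this is $O(\ln^2P/P)\|f\|_1^2$. The Bose pole at $p'=0$ is harmless because the $q$ interval has length at most $2p'$.

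*Gluon emission.* By (7), the emission rate per unit $\omega$ differs from its $p=\infty$ value by $\lesssim[1+n_B(\omega)]/p$. Replacing $\theta$ by $e^{-\omega/2}$ costs $O(1/P)\|f\|_1^2$, by (14). Furthermore,

$$\int dp\,\Big||f(p)-e^{-\omega/2}f(p-\omega)|^2-(1-e^{-\omega/2})^2|f(p)|^2\Big|\lesssim\omega^2e^{-\omega/2}\|f\|_1^2 .$$

Since $(1+n_B)(1-e^{-\omega/2})^2=\tanh(\omega/4)$, the difference of rates contributes $-\int W_a|f_a|^2+O(1/P)\|f\|_1^2$. In ${\rm g}\to{\rm gg}$, the softer daughter's perturbation matters only for $p\ge2\omega>2P$, where its contribution is exponentially small.

*The other splitting terms.* A hard parton fuses with a thermal quark or antiquark at a rate $O(1/P)$, because $\Phi$ is bounded. This finishes the proof when only species $*$ is perturbed.

Otherwise there remain ${\rm g}\to{\rm q\bar q}$, and ${\rm q}\to{\rm qg}$ with $\omega>P$. Bound each square by three times the sum of three squares. By (7), the corresponding total rates are $O(\Phi_0(P))$. This proves (13).

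### Lower bound

For any $\eta>0$, any sufficiently large $R$, and any $H>0$, there is a finite-rank operator $K$ such that for all $\chi$

$$Q[\chi]+(\chi,K\chi)\ge H\|1_{p<R}\,\chi\|^2+\big(\chi,\,1_{p>R}\,[C_aΛ-(1+\eta)W_a]\,\chi\big)+J[f].\tag{15}$$

The term $J\ge0$ is defined below. No restriction to a channel is made.

Every collision contributes non-negatively to $Q$, so any of them may be discarded or given less weight. We keep three disjoint families.

*Fast partons.* Keep collisions in which a parton with $p>100$ preserves its species, with the following restrictions:

- for elastic scattering, $S'\le p/4$ and $q,k\ge1/p$;
- for gluon emission, $1/p\le\omega\le p-\sqrt p$.

For emission put $X'=-\chi^{\rm g}(\omega\hat{\mathbf p})$. In both cases

$$|X+X'|^2\ge(1-1/p)|X|^2-p|X'|^2 .$$

A particle of energy $k$ occurs in $X'$ only when $p\ge k+\sqrt k$. The retained rates are bounded by a power of $p$ and are weighted by $e^{-p}$. The last term therefore costs at most a multiple of $(\chi,e^{-\sqrt p/2}\chi)$.

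To the first term apply the identity

$$|f(\mathbf p)-\theta f(\mathbf p')|^2=(1-\theta)|f(\mathbf p)|^2-\theta(1-\theta)|f(\mathbf p')|^2+\theta|f(\mathbf p)-f(\mathbf p')|^2 .$$

This is the usual ground-state representation of a jump process. Define $J[f]$ as the integral of the last term.

Let $\Gamma^a_p(\omega)$ be the retained rate, including the factors $1-1/p$ and $[1\pm n_a(p)][1\pm n_a(p')]$. The first two terms integrate to $\langle\mathcal U_a|f_a|^2\rangle$, where

$$\mathcal U_a(p)=\int d\omega\,\big[\Gamma^a_p(\omega)(1-\theta_p)-\Gamma^a_{p+\omega}(\omega)\,\theta_{p+\omega}(1-\theta_{p+\omega})\big].$$

Subscripts denote the initial energy. This function is locally bounded, and its large-$p$ behavior is found as follows.

- In the elastic part, $|1-\theta|\lesssim\min(1,q)$, and $S\ge7S'$ makes $|t|\le|u|$ automatic. By (3) and (4), replacing the rates by $C_a\Gamma_{\rm el}$ and $\theta$ by $e^{-\omega/2}$ costs $O(\ln^3p/p)$.
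- In the radiative part, each term behaves as $d\omega/\omega$ down to $\omega\simeq1/p$. Replacing $\theta$, and dropping factors $1+O(1/p)$, costs $O(\ln p/p)$.
- Replacing $\Gamma_{p+\omega}$ by $\Gamma_p$ in that part costs $O(1/p)$, by (7). The two lower cutoffs differ by only $O(p^{-3})$.
- The integrand is now proportional to $(1-e^{-\omega/2})^2$. Removing the cutoffs costs $O(1/p)$ at the lower end and $o(\Phi_0(p))$ at the upper end.

Altogether,

$$\mathcal U_a(p)=C_a\Lambda-W_a(p)\,[1+o(1)].$$

This gives the terms of (15) at $p>R$, with room to spare. At $p<R$ it leaves a bounded negative contribution, which the other two families must overcome.

*Soft partons.* Keep $a(p+k)\leftrightarrow a(p)+{\rm g}(k)$ with $p<p_0$ and $1<k<2$. By (7), its weight is $\gtrsim p^{-2}$ times the norm density $p^2n_a(1\pm n_a)$, for either species. Given $H'$, take $p_0$ small and reduce the weight to $2H'$ times that density. Then use

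$$|\chi_1+\chi_2-\chi_3|^2\ge\tfrac12|\chi_1|^2-2|\chi_2|^2-2|\chi_3|^2 .$$

The result is at least $H'\|1_{p<p_0}\chi\|^2-O(H'p_0)\|1_{1<p<3}\chi\|^2$.

*Intermediate momenta.* Keep two-body collisions with all energies in $(p_0/2,R+1)$, with $1/n<q<1/(R+2)$, and with $|\mathbf p-\mathbf k'|>1/n$. Cap $|\mathcal M|^2$ at $n$ and expand the square, as in Grad's treatment of the classical Boltzmann equation [17].

The cross terms have bounded kernels. Indeed, integrating out the other two momenta produces at worst a factor $1/q$ or $1/|\mathbf p-\mathbf k'|$. The kernels also have bounded support, so they define a Hilbert–Schmidt operator acting on $p<R+1$. This is a finite-rank operator plus one of arbitrarily small norm, and the latter is absorbed in $H$ or $\eta W_a$.

The diagonal terms give a truncated total rate. It is lower semicontinuous in $p$, increases with $n$, and diverges at each $p\in[p_0,R]$. By compactness it exceeds any prescribed constant on that whole interval once $n$ is large.[^2]

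Choosing $H'$, then $p_0$, then $n$ proves (15).

[^2]: At fixed $\ell$ the magnetic divergence is not needed. One may instead keep emissions with $1/n<\omega<1/(R+2)$, sharing weight with the soft family. Their total rate also diverges, and their cross terms are Hilbert–Schmidt on radial functions.

## 5. Gap, continuum and discrete rates

### The gap

Since $W_a\to0$, (15) and the min–max principle show that $\mathcal C$ has no essential spectrum below $\lambda_*$. As $\lambda_*>0$, zero is an isolated eigenvalue on the whole space.

If $Q[\chi]=0$, then $\chi^{\rm g}$ is an invariant of elastic gg scattering. By the classical theorem on collision invariants, $\chi^{\rm g}=c_{\rm g}+u_\mu P^\mu$. Elastic scattering from gluons then forces $\chi^a=c_a+u_\mu P^\mu$ for every species. Splitting requires $c_{\rm g}=0$ and $c_{\bar{\rm q}}=-c_{\rm q}$ for each flavor. This proves I.

### The continuum

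We use Mosco's theorem [18]. Closed non-negative forms $Q_P$, set to $+\infty$ outside their domains, have resolvents converging strongly to that of a form $\bar Q$ if:

1. weak convergence $f_P\rightharpoonup f$ implies $\liminf Q_P[f_P]\ge\bar Q[f]$;
2. each $f$ is a strong limit of some $f_P$ with $\limsup Q_P[f_P]\le\bar Q[f]$.

Identify a channel isometrically with half-line $L^2$ functions through $(1\pm n_a)f_a$, and translate by $3P/2$. Take $\bar Q$ to be the direct sum of the forms $C_aQ_\infty$.

Condition 2 follows from (13) for smooth compactly supported $f$. Such functions are a core for $\bar Q$, by (11).

For condition 1, keep only those fast-parton collisions in which $p-3P/2$ is bounded and $(q,\omega,k)$, or $\omega$ for emission, lies in a compact subset $\mathcal B$ of its open range. The rates converge uniformly there. The $X'$ terms are exponentially small, and the rescaled $X$ terms converge weakly. Weak lower semicontinuity of the $L^2$ norm gives the truncated inequality, and monotone convergence removes the truncation.

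The translated operators all have the same spectrum, and a strong limit of self-adjoint resolvents cannot acquire new spectrum. The channel spectrum therefore contains the range of $\lambda_*+\mathcal T(\xi)$. The function $\mathcal T$ is continuous and vanishes at zero. It is unbounded because $\Gamma\gtrsim\omega^{-2}$ near zero. The range is thus $[\lambda_*,\infty)$, which proves II.

### Counting discrete rates

Let $\mathcal N(\varepsilon)$ count the eigenvalues in a channel below $\lambda_*-\varepsilon$. It will be compared with the number of eigenvalues below $-\varepsilon$ of $-\kappa\partial_p^2-W_*$.

Dirichlet–Neumann bracketing [19] shows that the latter number is asymptotic to the semiclassical count. By (12), the turning point is $p_\varepsilon\sim2w^2\ln(1/\varepsilon)/\varepsilon^2$, and the count is

$$\frac{p_\varepsilon}\pi\sqrt{\frac\varepsilon\kappa}\int_0^1dy\,\sqrt{y^{-1/2}-1}\;\sim\;\frac{w^2\ln(1/\varepsilon)}{2\sqrt\kappa\,\varepsilon^{3/2}}.\tag{16}$$

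For a lower bound on $\mathcal N$, perturb only species $*$, on the interval $(p_\varepsilon/A,p_\varepsilon)$. By (11) and (13), the form of $\mathcal C-\lambda_*$ there is at most that of

$$-[\kappa+o(1)]\,\partial_p^2-W_*+o(\varepsilon).$$

The min–max principle gives (16) with the integral restricted to $y>1/A$. Now let $A\to\infty$.

For an upper bound, use (15). The operator $K$ changes the count by a number independent of $\varepsilon$. If quarks are present, the gluon component supplies no negative directions for large $R$, since $C_A\Lambda>\lambda_*$.

In $J$, keep only the compact set $\mathcal B$, and let $\mathcal T_{\mathcal B}$ and $\kappa_{\mathcal B}$ be the corresponding truncations. For radial functions the angular integral in $J$ is

$$P_\ell\,|f(p)-f(p')|^2+(1-P_\ell)\big(|f(p)|^2+|f(p')|^2\big),$$

where the Legendre polynomial $P_\ell(\hat{\mathbf p}\cdot\hat{\mathbf p}')$ tends to 1 uniformly on $\mathcal B$. So $J$ dominates $(1-\eta)\mathcal T_{\mathcal B}$ except for jumps at bounded momenta. Those are paid for by taking $R$ and $H$ large.

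It remains to count the eigenvalues below $-\varepsilon$ of

$$(1-\eta)\mathcal T_{\mathcal B}-\widetilde W,\qquad\widetilde W=(1+\eta)W_*1_{p>R}.$$

By the Birman–Schwinger principle [19], this is the number of eigenvalues above 1 of $\widetilde W^{1/2}[(1-\eta)\mathcal T_{\mathcal B}+\varepsilon]^{-1}\widetilde W^{1/2}$.

Now $\mathcal T_{\mathcal B}\sim\kappa_{\mathcal B}\xi^2$ at small $\xi$, and it is bounded away from zero outside any neighborhood of $\xi=0$. Hence

$$\frac1{(1-\eta)\mathcal T_{\mathcal B}(\xi)+\varepsilon}\le\frac1{(1-2\eta)\kappa_{\mathcal B}\xi^2+\varepsilon}+c,$$

with $c$ independent of $\varepsilon$ and $R$. Choose $R$ so that $c\widetilde W\le\eta$. The count is then at most that for the Schrödinger operator

$$-(1-2\eta)\kappa_{\mathcal B}\,\partial_p^2-\widetilde W/(1-\eta).$$

Apply (16), send $\eta\to0$, and enlarge $\mathcal B$ so that $\kappa_{\mathcal B}\to\kappa$.

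The two bounds agree, so $\mathcal N(\varepsilon)$ is asymptotic to (16). Inverting this relation gives (10) and proves III.

## 6. Transport coefficients

Let $e_a$ be the quark number or isospin of species $a$, and let $j^a=e_a\hat p_z$. The frequency-dependent diffusion coefficient is

$$D(\Omega)=\frac{(j,(\mathcal C-i\Omega)^{-1}j)}{\|e\|^2}=\int_\Delta^\infty\frac{dm(\lambda)}{\lambda-i\Omega},$$

where $dm$ is a positive measure of mass $1/3$. Its value at $\Omega=0$ is the constant $D$.

Statements I and II show that $D(\Omega)$ is meromorphic away from the half-line $-i[\lambda_*,\infty)$, with poles only at the points $-i\lambda_n$. Its Taylor series converges for $|\Omega|<\Delta$, and the current autocorrelation decays at least as fast as $e^{-\Delta t}$. The same holds for shear viscosity, with $j^a=p\,\hat p_x\hat p_y$.

At wavenumber $k$ the generator is $\mathcal C+ik\hat p_z$, a perturbation of norm $|k|$. For complex $|k|<\Delta/2$, the circle $|\lambda|=\Delta/2$ stays in its resolvent set. In the sector of the charge $e$ it encloses one simple eigenvalue, which is analytic and even in $k$. The diffusive dispersion relation

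$$\Omega(k)=-i\,(Dk^2+D_4k^4+D_6k^6+\cdots)$$

therefore has finite coefficients at every order and converges for $|k|<\Delta/2$.

That a gap implies convergence is known [12, 20]. Since $\hat p_z$ couples neighboring values of $\ell$, the implication needs a gap uniform in $\ell$, and statement I supplies it.

At leading log the rates can be bounded explicitly. For SU(3) with $N_{\rm f}\ge1$, the diffusion-channel operator of Ref. [2] is $4\lambda_{\rm LL}\mathcal H$, with

$$\mathcal H=-\frac1\varrho\,\partial_p\,\varrho\,\partial_p+\frac2{p^2}+\frac{\beta\coth(p/2)}p,\qquad\varrho=\frac{p^2}{4\cosh^2(p/2)},$$

$$\beta=\frac2{6+N_{\rm f}},\qquad\lambda_{\rm LL}=\frac{(6+N_{\rm f})\,g^4T\ln g^{-1}}{144\pi}.$$

Conjugate by $\sqrt\varrho$, as Ref. [11] does for classical statistics. The result is

$$-\partial_p^2+\frac14-\frac{1-\beta}p+\frac{u(p)}{p^2},\qquad u=2-\frac{p^2}{2\cosh^2(p/2)}+\frac{2p}{e^p+1}+\frac{2\beta p}{e^p-1}.$$

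Since $\cosh y\ge\sqrt2\,y$, one has $u\ge1$. The last two terms of $u$ sum to at most $(p+\frac47)/(1+\frac p2+\frac{p^2}6)<1$, so $u\le3$. Comparison with the two Coulomb problems gives, for every $n\ge0$,

$$\lambda_n^{\rm LL}=\lambda_{\rm LL}\left[1-\frac{(1-\beta)^2}{(n+s_n)^2}\right],\qquad\frac{1+\sqrt5}2\le s_n\le\frac{1+\sqrt{13}}2.\tag{17}$$

The lowest eigenfunction is positive and so overlaps the current. For three flavors, the leading-log current correlator therefore decays at a rate between $0.76\,\lambda_{\rm LL}$ and $0.89\,\lambda_{\rm LL}$. The sequence (17) is hydrogenic because splitting is absent at leading log. At any fixed coupling, splitting changes the law to (10).

The gap also gives a rigorous error bound for (1). With the inner product of weight $\varrho$, one has $D=(1,\mathcal H^{-1}1)/[12\lambda_{\rm LL}(1,1)]$. For any trial function $\chi$, with residual $r=1-\mathcal H\chi$,

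$$0\le(1,\mathcal H^{-1}1)-\big[2(1,\chi)-(\chi,\mathcal H\chi)\big]=(r,\mathcal H^{-1}r)\le\frac{4\lambda_{\rm LL}}{\lambda_0^{\rm LL}}\,\|r\|^2 .$$

Take $\chi=cp$, and use $\mathcal Hp=\tanh\frac p2+\beta\coth\frac p2$. The required integrals are

$$(1,1)=\frac{\pi^2}6,\qquad(1,p)=\frac92\zeta(3),\qquad(p,\mathcal Hp)=\frac{\pi^2}2+\frac{\beta\pi^4}{16},$$

$$(1,\mathcal Hp)=2\ln2+\frac74\beta\zeta(3),\qquad\|\mathcal Hp\|^2=\frac23+\frac{\pi^2}{18}+\frac{\pi^2}3\beta(1+\beta).$$

The choice $c=(1,p)/(p,\mathcal Hp)$ reproduces the expression in (1) as a lower bound. For $N_{\rm f}=3$, the bracket equals $4.653\ldots$ and $\|r\|^2<0.016$. Therefore

$$11.85<\mathcal A<12.07,$$

consistent with the numerical accuracy quoted in Ref. [1].

## 7. Open questions

Some questions remain within leading-order kinetic theory.

1. Find an explicit lower bound on $\Delta$. The proof of I uses compactness and gives no number, while (17) concerns one channel of the leading-log operator.
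2. Determine the spectral weights. Statements II and III locate the spectrum. They do not show that every mode couples to a given current, or that the continuum is absolutely continuous.

Others go beyond that theory.

3. Compute $\lambda_*$ at next-to-leading order. Equation (9) involves only the energy loss of a single fast parton. This suggests that the gain terms still missing in Ref. [4] are not needed, but that has not been shown here.
4. Follow the discrete modes to extreme momenta. The leading-order LPM kernel is quantitatively accurate for $p\ll T/(g^4\ln g^{-1})$ [13]. Equation (10) is exact asymptotically for the kinetic equation, but modes extending beyond that momentum will be modified in the full gauge theory.
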